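\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{remark}[defin]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\centerline{\LARGE Chernoff bound for Gibbs states of nearby interactions}
\medskip
\centerline{\LARGE in any dimension and at any temperature}
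\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the quantum Chernoff and Hoeffding bounds for the local Gibbs states of two translation-invariant finite-range interactions on $\Z^d$. The dimension and the two positive temperatures are arbitrary, and nothing is assumed about commutativity, decay of correlations or phase transitions. The only condition is that the distance between the interactions is below a threshold which, at low temperature, is a power of the temperature. The error exponents are given by the mean R\'enyi divergences, which are shown to exist and not to depend on the boundary terms. The operator inequalities used on spin chains fail for $d\ge2$. We replace them by a factorization property for norms, obtained from a maximum principle in complex time. An example shows that a condition on the distance is necessary: without it, a change at one corner of a square can alter the Chernoff exponent.
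\end{abstract}

\section{Introduction}

The quantum Chernoff bound \cite{Aud,NSz} gives the exponential rate of the least error probability with which two states can be told apart from many independent copies. The Hoeffding bound \cite{ANSV,Hay,Nag} describes the trade-off between the two kinds of error. A macroscopic sample in thermal equilibrium does not consist of independent copies, and one would like to know whether these theorems survive when the number of copies is replaced by the volume of a single sample.

For spin chains this was answered by Hiai, Mosonyi and Ogawa \cite{HMO1,HMO2}. They observed that a one-dimensional Gibbs state is bounded above and below, as an operator, by multiples of a product of block states, and used this factorization property to reduce the problem to independent copies. The property comes from Araki's analysis of the complex-time dynamics \cite{Araki}. In higher dimensions similar inequalities are available at high temperature \cite{AI,LRB}, and quasi-free states can be treated by explicit computation \cite{MHOF}. At low temperature, however, the complex-time dynamics blows up \cite{Bouch}. Pettinari \cite{Pet} and Wesle \cite{Wes} have recently shown that the operator inequalities themselves then break down: terms on the boundary can change probabilities by factors exponential in the volume. To our knowledge, for general non-commuting interactions in this regime not even the thermodynamic limit of $|\Lambda|^{-1}\log\Tr\rho_\Lambda^{1/2}\sigma_\Lambda^{1/2}$ was known to exist.

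In this paper we prove the Chernoff and Hoeffding bounds in every dimension and at all positive temperatures, provided that the two interactions $\Phi$ and $\Psi$ satisfy
\[
\norm{\Phi-\Psi}\le c\,(1+\beta_0)^{-2d-2},
\]
where $\beta_0$ is the larger of the two inverse temperatures (Theorem \ref{main}). The temperatures need not be close to each other, so the states may lie in different phases, at a critical point or on a coexistence line. The exponents do not depend on the boundary terms. We also obtain the existence of the mean Petz and sandwiched R\'enyi divergences of order below one (at least $1/2$ in the sandwiched case) and of the fidelity per site, with corrections of surface order. Example \ref{example} shows that for $d\ge2$ the threshold has to vanish at least as fast as $1/\beta_0$. For restrictions of infinite-volume Gibbs states we prove only the optimality half of the theorem (Corollary \ref{global}).

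The difficulty is that neither factor of $\rho^{1/2}\sigma^{1/2}$ is a small perturbation of the identity, so a local operator standing between them cannot be commuted to the outside. In Section \ref{sec:insertion} we show that it can nevertheless be removed at a cost exponential in the size of its support. Analyticity lets one trade imaginary time for real time, as in quantum belief propagation \cite{Has} and in the proof of multivariate trace inequalities \cite{SBT}. Real time enlarges supports, and the two factors generate different dynamics. We control both losses by a maximum principle in which the cost per unit volume of support is a strictly superharmonic function of complex time. In Section \ref{sec:fact} this yields a factorization property for a class of norms of $\rho^{1-t}\sigma^t$. It is strong enough to carry out the reduction to independent blocks of \cite{HMO1}, without any differentiability assumption on the limit (Section \ref{sec:chernoff}).

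Appendix \ref{app} contains the locality estimates for the dynamics. The main one is a version, for supports of arbitrary shape, of the Lieb--Robinson bound with exponential-in-volume tails due to McDonough, Yin, Lucas and Zhang \cite{MYLZ}. For further results on error exponents and large deviations of correlated quantum states see \cite{MM,MO,Og,OR}.

\section{Preliminaries}

\subsection{Quantum spin systems}

We fix the dimension $d\ge1$, a range $R\ge1$ and a bound $J>0$. The letters $c,C$ denote positive constants that depend only on $d,R,J$ and may change from line to line. Distances in $\Z^d$ are taken in the maximum norm, and $B_x:=\{y:|y-x|\le R\}$.

Let $\Gamma\subset\Z^d$ be finite, let each of its sites carry a finite-dimensional Hilbert space, and let $\A_\Gamma$ be the algebra of all operators on their tensor product. None of our constants depends on the dimensions of these spaces. A \textit{local Hamiltonian} on $\Gamma$ is a sum
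\[
H=\sum_{x\in\Gamma}h_x,\qquad h_x=h_x^*\in\A_{B_x\cap\Gamma},\qquad \norm{h_x}\le J,
\]
the terms $h_x$ being part of the data. Its \textit{Gibbs state} at inverse temperature $\beta$ is $e^{-\beta H}/\Tr e^{-\beta H}$, and its dynamics is $\tau_z(A):=e^{izH}Ae^{-izH}$, $z\in\mathbb C$.

By an \textit{interaction} we mean a translation-invariant family of self-adjoint operators $\Phi(X)\in\A_X$ that vanish when the diameter of $X$ exceeds $R$. We put
\[
\Phi_x:=\sum_{X\ni x}\frac{\Phi(X)}{|X|},\qquad \norm{\Phi}:=\sum_{X\ni0}\frac{\norm{\Phi(X)}}{|X|},
\]
and assume $\norm\Phi\le J$. Let $\Lambda_n:=\{0,\dots,n-1\}^d$. A \textit{local Gibbs state of $\Phi$} is the Gibbs state of any local Hamiltonian on $\Lambda_n$ such that $h_x=\Phi_x$ whenever $B_x\subset\Lambda_n$. The remaining terms, the \textit{boundary terms}, are arbitrary. The usual Hamiltonian $\sum_{X\subset\Lambda_n}\Phi(X)$ is one such choice.

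\subsection{Hypothesis testing}

A test between two faithful density operators $\rho$ and $\sigma$ is an operator $0\le T\le1$, and its error probabilities are $\Tr\rho(1-T)$ and $\Tr\sigma T$. For $\lambda\in\R$ let
\[
P_\lambda(\rho,\sigma):=\min_{0\le T\le1}\big\{\Tr\rho(1-T)+e^\lambda\Tr\sigma T\big\}.
\]
Thus $\frac12P_0$ is the least error probability for equal priors. For $0\le t\le1$ and $z\ge1/2$ let
\[
Q_{t,z}(\rho,\sigma):=\big\|\rho^{\frac{1-t}{2z}}\sigma^{\frac t{2z}}\big\|_{2z}^{2z},\qquad
Q_t(\rho,\sigma):=Q_{t,1}(\rho,\sigma)=\Tr\rho^{1-t}\sigma^t,
\]
where $\norm\cdot_p$ is the Schatten norm. These quantities define the $\alpha$-$z$ R\'enyi divergences of order $\alpha=1-t$ \cite{AD}. The Petz divergence corresponds to $z=1$, the sandwiched one to $z=1-t$, and $Q_{1/2,1/2}$ is the fidelity.

Let $\rho=\sum_ip_i|e_i\rangle\langle e_i|$ and $\sigma=\sum_jq_j|f_j\rangle\langle f_j|$ be spectral decompositions. We use the following two inequalities, the first from \cite{NSz} and the second from \cite{Aud} (see also \cite{ANSV}):
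\begin{equation}\label{oneshot}
\frac12\sum_{i,j}\min\{p_i,e^\lambda q_j\}\,|\langle e_i,f_j\rangle|^2\ \le\ P_\lambda(\rho,\sigma)\ \le\ e^{t\lambda}Q_t(\rho,\sigma),\qquad 0\le t\le1.
\end{equation}
The \textit{tilted log-likelihood ratio} with parameter $t$ is the random variable $\xi$ that takes the value $\log p_i-\log q_j$ with probability $p_i^{1-t}q_j^t|\langle e_i,f_j\rangle|^2/Q_t$. Its mean is $-\frac{d}{dt}\log Q_t$, and for tensor products it is a sum of independent variables. In terms of $\xi$ the first inequality in \eqref{oneshot} reads
\begin{equation}\label{NS}
P_\lambda(\rho,\sigma)\ge\tfrac12\,e^{t\lambda}\,Q_t(\rho,\sigma)\,\E\,e^{\phi_t(\xi-\lambda)},\qquad \phi_t(y):=\min\{ty,-(1-t)y\}.
\end{equation}

\subsection{Block norms}

Given an integer $\ell>2R$, we partition $\Z^d$ into cubes of side $\ell$, called \textit{blocks}. The blocks form a copy of $\Z^d$, in which distances are again taken in the maximum norm; blocks at distance $1$ are adjacent. We write $b(x)$ for the block containing the site $x$, and $|X|$ for the number of elements of a set $X$ of blocks. Each $B_x$ meets a connected set of at most $2^d$ blocks. For $A\in\A_\Gamma$ and $a\ge0$ let
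\[
|A|_a:=\inf\Big\{\sum_Xe^{a|X|}\norm{A_X}\ :\ A=\sum_XA_X,\ A_X\text{ is supported in the blocks of }X\Big\}.
\]
This is a submultiplicative norm. It increases with $a$, and $|A|_0=\norm A$, $|1|_a=1$. If only connected sets $X$ containing a given block $b$ are allowed in the infimum, we obtain the \textit{anchored} norm $|A|_{a,b}$.

\begin{defin}
A norm $\cN$ on $\A_\Gamma$ is \textit{stable} if $\cN(AB)\le2|A|_1\,\cN(B)$ and $\cN(BA)\le2|A|_1\,\cN(B)$ for all $A,B\in\A_\Gamma$.
\end{defin}

Every unitarily invariant norm is stable.

\section{Insertion of local operators}\label{sec:insertion}

We use the results of Appendix \ref{app}. Fix $\beta_0>0$. From now on $C_*$ denotes constants that may depend on $\beta_0$ as well as on $d,R,J$. With $c_0,\ell_0,C_0$ from Lemma \ref{real}, put
\[
L:=1+\beta_0,\qquad\gamma:=2C_0,\qquad S:=\sqrt{2C_0}\,L,\qquad a_*:=\gamma(2+8C_0).
\]
Let $\ell$ be the least integer with $\ell\ge\ell_0$ and $c_0\ell\ge\max\{2S,a_*+2\}$; then $\ell\le CL$. Let $\ep:=c\,\ell^{-d}$, with $c$ so small that $\ep\le1/2$, $\gamma\ep^2\le1$, and Corollary \ref{imag} applies to $|u|\le\ep$ with $a_1=C_0(a_*+2)$. For every local Hamiltonian $H$ we then have
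\begin{align}
|\tau_s(A)|_a&\le|A|_{C_0a}, & &|s|\le2S,\quad 1\le a\le a_*+2,\label{R}\\
|\tau_{iu}(A)|_a&\le|A|_{a+1}, & &|u|\le\ep,\quad 0\le a\le C_0(a_*+2),\label{I}
\end{align}
and the same for the anchored norms. If two local Hamiltonians $H$ and $H_0$ differ in at most $\nu$ terms, then also
\begin{equation}\label{K}
\big|e^{uH}e^{-uH_0}\big|_a\le e^\nu,\qquad|u|\le\ep,\quad0\le a\le a_*.
\end{equation}

\begin{prop}\label{insertion}
There is $\delta_0\ge c\,(1+\beta_0)^{-2d-2}$, depending only on $d,R,J,\beta_0$, with the following property. Let $H=\sum h_x$ be a local Hamiltonian on $\Gamma$, let $Z\subset\Gamma$ and $\nu\ge\max\{1,|Z|\}$, and let $0\le\Theta\le\beta_0$. Let $H(\theta)=\sum h_x(\theta)$, $0\le\theta\le\Theta$, be a piecewise constant family of local Hamiltonians such that
\[
\norm{h_x(\theta)-h_x}\le\delta_0\qquad\text{for all }x\notin Z\text{ and all }\theta.
\]
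Let $U(\theta)$ solve $U'(\theta)=-U(\theta)H(\theta)$, $U(0)=1$, and put $U:=U(\Theta)$. Then
\[
\cN\big(U(\theta)\,A\,U(\theta)^{-1}U\big)\le e^{C_*\nu}\,|A|_{2\gamma}\,\cN(U)
\]
for every stable norm $\cN$, every $\theta\in[0,\Theta]$ and every $A\in\A_\Gamma$.
\end{prop}

\begin{proof}
Set $H(\theta):=H$ for $\theta\notin[0,\Theta]$ and extend $U(\theta)$ accordingly. Write
\[
D(\theta):=H(\theta)-H,\qquad F(\theta;A):=U(\theta)AU(\theta)^{-1}U,
\]
and let $\tau$ be the dynamics of $H$. If $D\equiv0$, then $F(\theta;\tau_s(A))=\tau_{s+i\theta}(A)U$ is analytic in $s+i\theta$. We first estimate how far this is from being true in general.

\medskip
\textit{Step 1: approximate analyticity.} Let $\theta\in\R$, $|s|\le2S$ and $|v|\le\ep$. Let $V$ be supported in a set $X$ of blocks, with $\norm V=1$, and let $V(u)$ solve
\[
V'(u)=[G(u),V(u)],\qquad V(0)=V,\qquad G(u):=\tau_{-s-i(v-u)}\big(D(\theta+u)\big),
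\]
for $u$ between $0$ and $v$. Since $\partial_\theta F(\theta;A)=-F(\theta;[H(\theta),A])$ and $\partial_u\tau_{s+i(v-u)}(A)=[H,\tau_{s+i(v-u)}(A)]$, the expression $F\big(\theta+u;\tau_{s+i(v-u)}(V(u))\big)$ does not depend on $u$. Hence
\begin{equation}\label{shift}
F\big(\theta;\tau_{s+iv}(V)\big)=F\big(\theta+v;\tau_s(\widetilde V)\big),\qquad\widetilde V:=V(v).
\end{equation}

We have $G(u)=\sum_xG_x$, where $G_x$ is the image of $d_x:=h_x(\theta+u)-h_x$. By the anchored versions of \eqref{R} and \eqref{I},
\[
|G_x|_{a_*+2,\,b(x)}\le|d_x|_{C_0(a_*+2)+1,\,b(x)}\le C\norm{d_x}.
\]
A connected set containing $b(x)$ and $b$ has at least $\dist(b(x),b)$ elements. Collecting the anchored decompositions, we can therefore write $\sum_{x\notin Z}G_x=\sum_YG_Y$ with
\[
\sum_{Y\ni b}e^{(a_*+1)|Y|}\norm{G_Y}\le C\delta_0\sum_xe^{-\dist(b(x),b)}\le C\ell^d\delta_0
\]
for every block $b$. Moreover $\big|\sum_{x\in Z}G_x\big|_{a_*+1}\le C\nu$. Put
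\[
\eta:=\frac{\gamma\ep^2}{2L^2},\qquad\delta_0:=c\,\ep\,\ell^{-d}L^{-2}.
\]
Then $\delta_0$ has the asserted size. If $c$ is small enough and $\chi\ge1$ is a large enough constant depending on $d,R,J,\beta_0$, Lemma \ref{dyson} gives
\begin{equation}\label{kick}
|\widetilde V|_a\le\exp\Big(a|X|+\frac\eta2\big(|X|+\chi\nu\big)\Big),\qquad0\le a\le a_*.
\end{equation}

\medskip
\textit{Step 2: the barrier.} On the rectangle $\Omega:=\{(s,\theta):|s|\le S+\ep,\ -\ep\le\theta\le\Theta+\ep\}$ define
\[
w(s,\theta):=\gamma\Big(2+\frac{s^2-2(\theta-\Theta/2)^2}{L^2}\Big).
\]
Since $|\theta-\Theta/2|\le L/2$ on $\Omega$, we have there
\begin{equation}\label{wbounds}
\gamma\Big(\frac32+\frac{s^2}{L^2}\Big)\le w(s,\theta)\le\gamma\Big(2+\frac{s^2}{L^2}\Big)\le a_*.
\end{equation}
The mean of $w$ over a circle of radius $\ep$ is its value at the centre minus $\eta$.

Let $M$ be the least constant such that
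\[
\cN\big(F(\theta;\tau_s(V))\big)\le M\,e^{w(s,\theta)(|X|+\chi\nu)}\norm V
\]
for all $(s,\theta)\in\Omega$, all sets $X$ of blocks and all $V$ supported in $X$. It is finite, because $\Omega$ is compact and $\A_\Gamma$ is finite-dimensional. By the triangle inequality,
\begin{equation}\label{M}
\cN\big(F(\theta;\tau_s(A))\big)\le M\,e^{w(s,\theta)\chi\nu}\,|A|_{w(s,\theta)},\qquad(s,\theta)\in\Omega,\quad A\in\A_\Gamma.
\end{equation}

\medskip
\textit{Step 3: the maximum principle.} Fix $(s,\theta)\in\Omega$ and $V$ supported in $X$ with $\norm V=1$. Write $m:=|X|+\chi\nu\ge1$, $w:=w(s,\theta)$ and $f:=\cN\big(F(\theta;\tau_s(V))\big)$. There are three cases.

(a) Suppose that $\theta\le0$ or $\theta\ge\Theta$. Then $F(\theta;\tau_s(V))$ equals $\tau_{i\theta}(\tau_s(V))\,U$ or $U\,\tau_{i(\theta-\Theta)}(\tau_s(V))$, respectively. Stability, \eqref{I} and \eqref{R} give
\[
f\le2\,|\tau_s(V)|_2\,\cN(U)\le2e^{2C_0|X|}\cN(U)\le2\,\cN(U)\,e^{wm}.
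\]

(b) Suppose that $|s|\ge S$. We apply \eqref{M} at the point $(0,\theta)$ to $A=\tau_s(V)$. By \eqref{wbounds} we have $w(0,\theta)\le2\gamma$ and $w\ge2C_0\gamma+\gamma$, so \eqref{R} gives
\[
f\le M\,e^{2\gamma\chi\nu+2C_0\gamma|X|}\le e^{-\gamma}M\,e^{wm}.
\]

(c) Suppose that $|s|<S$ and $0<\theta<\Theta$. The map $\zeta\mapsto F(\theta;\tau_{s+\zeta}(V))$ is entire, so the logarithm of its norm $\cN$ is subharmonic. For $\zeta=y+iv$ with $|\zeta|=\ep$ the point $(s+y,\theta+v)$ lies in $\Omega$, and \eqref{shift}, \eqref{M} and \eqref{kick} give
\[
\log\cN\big(F(\theta;\tau_{s+\zeta}(V))\big)\le\log M+w(s+y,\theta+v)\,m+\frac\eta2\,m.
\]
Averaging over the circle, we get $f\le M\,e^{(w-\eta/2)m}\le e^{-\eta/2}M\,e^{wm}$.

By the minimality of $M$, the three cases show that
\[
M\le\max\{2\,\cN(U),\ e^{-\gamma}M,\ e^{-\eta/2}M\}.
\]
As $M$ is finite, $M\le2\,\cN(U)$. The proposition now follows from \eqref{M} with $s=0$.
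\end{proof}

\section{Factorization of Gibbs states}\label{sec:fact}

Throughout this section $(H,H')$ and $(H_0,H_0')$ are two pairs of local Hamiltonians on $\Gamma$, and there is a set $Z\subset\Gamma$ such that
\begin{equation}\label{close}
h_x=h_{0,x},\qquad h'_x=h'_{0,x},\qquad\norm{h_x-h'_x}\le\delta_0\qquad\text{for all }x\notin Z.
\end{equation}
No relation is assumed between the four terms at a site of $Z$. We let $\nu\ge\max\{1,|Z|\}$. In the application $Z$ will consist of the boundary of $\Gamma$ and the corridors between large cubes.

\begin{thm}\label{fact}
Let $\alpha,\alpha'\ge0$ and $\alpha+\alpha'\le\beta_0$. Then for every stable norm $\cN$,
\[
e^{-C_*\nu}\,\cN\big(e^{-\alpha H_0}e^{-\alpha'H_0'}\big)\le\cN\big(e^{-\alpha H}e^{-\alpha'H'}\big)\le e^{C_*\nu}\,\cN\big(e^{-\alpha H_0}e^{-\alpha'H_0'}\big).
\]
\end{thm}

\begin{proof}
By symmetry it suffices to prove the second inequality. Choose $0=\theta_0<\dots<\theta_r=\alpha+\alpha'$ with steps of length at most $\ep$, such that $\alpha$ is one of the points and $r\le\beta_0/\ep+2$. For $0\le j\le r$ let $H_j(\theta)$ be the following family. For $\theta<\theta_j$ it equals $H$ on $[0,\alpha)$ and $H'$ on the rest. For $\theta\ge\theta_j$ it equals $H_0$ on $[0,\alpha)$ and $H_0'$ on the rest. Each of these families satisfies the hypothesis of Proposition \ref{insertion}. Let $U_j(\theta)$ be its propagator and $U_j:=U_j(\alpha+\alpha')$. Then
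\[
U_0=e^{-\alpha H_0}e^{-\alpha'H_0'},\qquad U_r=e^{-\alpha H}e^{-\alpha'H'},\qquad U_{j+1}=U_j(\theta_j)\,E_j\,U_j(\theta_j)^{-1}U_j,
\]
where $E_j$ is $e^{-uH}e^{uH_0}$ or $e^{-uH'}e^{uH_0'}$ with $u=\theta_{j+1}-\theta_j$. By \eqref{K} we have $|E_j|_{2\gamma}\le e^\nu$. Proposition \ref{insertion} gives $\cN(U_{j+1})\le e^{C_*\nu}\cN(U_j)$, and we multiply these $r$ inequalities.
\end{proof}

Now let $0<\beta,\beta'\le\beta_0$. Let $\rho,\rho_0$ be the Gibbs states of $H,H_0$ at $\beta$, and $\sigma,\sigma_0$ those of $H',H_0'$ at $\beta'$. Since $\norm{H-H_0}$ and $\norm{H'-H_0'}$ are at most $2J\nu$, the corresponding partition functions differ by factors at most $e^{2\beta_0J\nu}$. Taking for $\cN$ the Schatten norm of index $2z$, we obtain:

\begin{cor}\label{Qfact}
For $0\le t\le1$ and $z\ge1/2$,
\[
\big|\log Q_{t,z}(\rho,\sigma)-\log Q_{t,z}(\rho_0,\sigma_0)\big|\le C_*z\,\nu.
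\]
\end{cor}

This is all that is needed for the upper bound on the error probability. For the lower bound we must also compare the distributions of the log-likelihood ratios, and for this we use a norm that is not unitarily invariant. The idea of controlling overlaps of spectral subspaces by short imaginary-time evolution is taken from \cite{OR}.

\begin{prop}\label{lower}
Let $0\le t\le1$, and let $\xi$ and $\xi_0$ be the tilted log-likelihood ratios of $(\rho,\sigma)$ and $(\rho_0,\sigma_0)$. Then for every $y\in\R$,
\[
\E\,e^{-|\xi-y|}\ge\exp\big(-C_*\nu-\E|\xi_0-y|\big).
\]
\end{prop}

\begin{proof}
On $\A_\Gamma$ with the Hilbert--Schmidt inner product consider the self-adjoint map
\[
\cL(B):=(\log\rho)B-B\log\sigma-yB,
\]
and define $\cL_0$ in the same way from $\rho_0,\sigma_0$. Put $\mu:=\ep/L$, so that $\mu\le1/2$ and $\mu\beta_0\le\ep$. Let
\[
\cN(B):=\norm{\sech(\mu\cL)B}_2,\qquad\cN_0(B):=\norm{\sech(\mu\cL_0)B}_2.
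\]
For self-adjoint maps $\cL_1,\cL_2$ and any linear map $\mathcal T$ we have
\begin{equation}\label{sech}
\norm{\sech(\mu\cL_1)\,\mathcal T\cosh(\mu\cL_2)}\le2\max_\pm\norm{e^{\mp\mu\cL_1}\,\mathcal T\,e^{\pm\mu\cL_2}},
\end{equation}
because $\norm{\sech(\mu\cL_1)e^{\pm\mu\cL_1}}\le2$.

First take $\cL_1=\cL_2=\cL$, and let $\mathcal T$ be left or right multiplication by $A$. The maps on the right of \eqref{sech} are then multiplications by $\rho^{\mp\mu}A\rho^{\pm\mu}$ or $\sigma^{\mp\mu}A\sigma^{\pm\mu}$, whose norms are at most $|A|_1$ by \eqref{I}. Hence $\cN$ is stable. Next take $\cL_1=\cL_0$, $\cL_2=\cL$ and $\mathcal T=\mathrm{id}$. The maps on the right are $B\mapsto\rho_0^{\mp\mu}\rho^{\pm\mu}B\sigma^{\mp\mu}\sigma_0^{\pm\mu}$, so \eqref{K} gives $\cN_0\le e^{C_*\nu}\cN$.

These two facts and Theorem \ref{fact} yield
\[
\cN\big(\rho^{(1-t)/2}\sigma^{t/2}\big)^2\ge e^{-C_*\nu}\,\cN_0\big(\rho_0^{(1-t)/2}\sigma_0^{t/2}\big)^2.
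\]
Expanding in the eigenbasis $|e_i\rangle\langle f_j|$ of $\cL$, we see that the left-hand side equals $Q_t(\rho,\sigma)\,\E\sech^2(\mu(\xi-y))$, and similarly on the right. We use Corollary \ref{Qfact}, the bounds $e^{-2|u|}\le\sech^2u\le4e^{-2|u|}$ and Jensen's inequality to get
\[
\E\,e^{-2\mu|\xi-y|}\ge e^{-C_*\nu}\,\E\,e^{-2\mu|\xi_0-y|}\ge\exp\big(-C_*\nu-2\mu\,\E|\xi_0-y|\big).
\]
Finally $\E\,e^{-|\xi-y|}\ge\big(\E\,e^{-2\mu|\xi-y|}\big)^{1/(2\mu)}$, since $2\mu\le1$.
\end{proof}

\section{Chernoff bound}\label{sec:chernoff}

\begin{thm}\label{main}
Let $0<\beta,\beta'\le\beta_0$, and let $\Phi,\Psi$ be interactions on $\Z^d$ with $\norm{\Phi-\Psi}\le\delta_0$, where $\delta_0\ge c\,(1+\beta_0)^{-2d-2}$ is the constant of Proposition \ref{insertion}. For each $n$ let $\rho_n$ be a local Gibbs state of $\Phi$ on $\Lambda_n$ at $\beta$, and $\sigma_n$ one of $\Psi$ at $\beta'$. The boundary terms are arbitrary and may differ between $\rho_n$ and $\sigma_n$.
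\begin{enumerate}
\item[(i)] For $0\le t\le1$ and $z\ge1/2$ there is a number $\psi_z(t)$, independent of the boundary terms, such that
\[
\Big|\frac1{n^d}\log Q_{t,z}(\rho_n,\sigma_n)-\psi_z(t)\Big|\le\frac{C_*z}n.
\]
In particular $\psi(t):=\psi_1(t)=\lim_nn^{-d}\log\Tr\rho_n^{1-t}\sigma_n^t$ exists.
\item[(ii)] For every $a\in\R$,
\[
\lim_{n\to\infty}\frac1{n^d}\log P_{an^d}(\rho_n,\sigma_n)=\min_{0\le t\le1}\{\psi(t)+at\}.
\]
The case $a=0$ is the Chernoff bound.
\item[(iii)] For every $r>0$ the Hoeffding bound holds:
\[
\lim_{n\to\infty}\frac1{n^d}\log\min\big\{\Tr\rho_n(1-T):0\le T\le1,\ \Tr\sigma_nT\le e^{-rn^d}\big\}=-\sup_{0\le t<1}\frac{-tr-\psi(t)}{1-t}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $m\le n$ and $k:=\lfloor n/m\rfloor$. Divide $\Lambda_{km}$ into $k^d$ cubes of side $m$, and let $Z$ be the set of $x\in\Lambda_n$ for which $B_x$ is not contained in one of these cubes. We may take
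\[
\nu=C\big(n^d/m+n^{d-1}(n-km)\big).
\]
Let $H_0:=\sum_{x\in\Lambda_n\setminus Z}\Phi_x$ and $H_0':=\sum_{x\in\Lambda_n\setminus Z}\Psi_x$. Together with the Hamiltonians of $\rho_n$ and $\sigma_n$ they satisfy \eqref{close}. Their Gibbs states are
\[
\rho_0=\hat\rho_m^{\otimes k^d}\otimes\pi,\qquad\sigma_0=\hat\sigma_m^{\otimes k^d}\otimes\pi,
\]
where $\hat\rho_m,\hat\sigma_m$ are the local Gibbs states on $\Lambda_m$ with vanishing boundary terms, and $\pi$ is the maximally mixed state on the remaining sites.

\medskip
(i) Put $\psi_{z,m}(t):=m^{-d}\log Q_{t,z}(\hat\rho_m,\hat\sigma_m)$. By Corollary \ref{Qfact},
\begin{equation}\label{blocks}
\big|\log Q_{t,z}(\rho_n,\sigma_n)-(km)^d\psi_{z,m}(t)\big|\le C_*z\,\nu.
\end{equation}
Divide by $n^d$ and let $n\to\infty$. Both the upper and the lower limit of $n^{-d}\log Q_{t,z}(\rho_n,\sigma_n)$ are then within $C_*z/m$ of $\psi_{z,m}(t)$, for every $m$. So the limit $\psi_z(t)$ exists, does not depend on the boundary terms, and satisfies $|\psi_z(t)-\psi_{z,m}(t)|\le C_*z/m$. Combining this with \eqref{blocks} for $m=n$ gives the stated rate.

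The log-likelihood ratio of $(\hat\rho_m,\hat\sigma_m)$ is bounded by $4\beta_0Jm^d$. Hence $\psi_{1,m}$ and $\psi$ are Lipschitz continuous with constant $4\beta_0J$, and they vanish at $0$ and $1$.

\medskip
(ii) The upper bound follows from \eqref{oneshot} and (i). For the lower bound fix $m$, and let $t$ minimize the smooth function $\psi_{1,m}(t)+at$ on $[0,1]$. Then
\begin{equation}\label{stationary}
\phi_t\big(-\psi_{1,m}'(t)-a\big)=0.
\end{equation}
Indeed, the argument of $\phi_t$ is zero if $0<t<1$, non-positive if $t=0$, and non-negative if $t=1$.

The tilted log-likelihood ratio $\xi_0$ of $(\rho_0,\sigma_0)$ is a sum of $k^d$ independent identically distributed variables bounded by $4\beta_0Jm^d$. Its mean is $y:=-(km)^d\psi_{1,m}'(t)$, and
\[
\E|\xi_0-y|\le4\beta_0J\,m^dk^{d/2}=o(n^d)\qquad(n\to\infty).
\]
The function $\phi_t$ is $1$-Lipschitz. Therefore \eqref{NS} and Proposition \ref{lower} give
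\[
\log P_{an^d}(\rho_n,\sigma_n)\ge tan^d+\log Q_t(\rho_n,\sigma_n)+\phi_t(y-an^d)-\E|\xi_0-y|-C_*\nu-\log2.
\]
Since $\phi_t$ is positively homogeneous, \eqref{stationary} shows that $\phi_t(y-an^d)=o(n^d)$. Thus
\[
\liminf_{n\to\infty}\frac1{n^d}\log P_{an^d}(\rho_n,\sigma_n)\ge\psi(t)+at-\frac{C_*}m\ge\min_{0\le u\le1}\{\psi(u)+au\}-\frac{C_*}m,
\]
and $m$ is arbitrary.

\medskip
(iii) Let $e(a):=-\min_t\{\psi(t)+at\}$, a continuous function of $a$, and let
\[
a_r:=\inf_{0\le t<1}\frac{r+\psi(t)}{1-t},
\]
which is finite because $\psi$ is Lipschitz and $\psi(1)=0$. We have $a+e(a)=\max_t\{a(1-t)-\psi(t)\}$. This is larger than $r$ for $a>a_r$ and smaller than $r$ for $a<a_r$. Hence $e(a_r)=r-a_r$, which is the supremum in the statement.

If $a>a_r$, then by (ii) the optimal tests for $P_{an^d}$ satisfy $\Tr\sigma_nT\le e^{-rn^d}$ for large $n$, and $\Tr\rho_n(1-T)\le e^{-e(a)n^d+o(n^d)}$. If $a<a_r$, then every test with $\Tr\sigma_nT\le e^{-rn^d}$ satisfies
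\[
\Tr\rho_n(1-T)\ge P_{an^d}(\rho_n,\sigma_n)-e^{(a-r)n^d}=e^{-e(a)n^d+o(n^d)}.
\]
Letting $a\to a_r$ from both sides finishes the proof.
\end{proof}

\begin{remark}\label{environment}
If $\beta=\beta'$, the cube may be coupled to a common environment. That is, let $H,H'$ be local Hamiltonians on any finite $\Gamma\supset\Lambda_n$, with $h_x=\Phi_x$ and $h_x'=\Psi_x$ when $B_x\subset\Lambda_n$, and with $h_x=h_x'$ when $B_x\cap\Lambda_n=\emptyset$. Then Theorem \ref{main} holds for their Gibbs states with the same $\psi_z$, uniformly in the environment. To see this, keep the terms with $B_x\cap\Lambda_n=\emptyset$ in $H_0$ and $H_0'$, and add to $Z$ the $O(n^{d-1})$ sites outside $\Lambda_n$ for which $B_x$ meets $\Lambda_n$. This only replaces $\pi$ by another state common to $\rho_0$ and $\sigma_0$, which changes neither $Q_{t,z}(\rho_0,\sigma_0)$ nor the law of $\xi_0$.
\end{remark}

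By a \textit{global Gibbs state} of $\Phi$ we mean a weak$^*$ limit of local Gibbs states of $\Phi$ along a sequence of cubes exhausting $\Z^d$. No measurement in a cube distinguishes two such states faster than Theorem \ref{main} allows.

\begin{cor}\label{global}
In the setting of Theorem \ref{main} let $\beta=\beta'$, and let $\omega,\omega'$ be global Gibbs states of $\Phi,\Psi$. Assume that the interactions and the boundary terms used are bounded by $J/2$. Then the restrictions $\omega_n,\omega_n'$ to $\Lambda_n$ satisfy
\[
\liminf_{n\to\infty}\frac1{n^d}\log P_{an^d}(\omega_n,\omega_n')\ge\min_{0\le t\le1}\{\psi(t)+at\},\qquad a\in\R.
\]
\end{cor}

\begin{proof}
Fix $n$, and let $H=\sum h_x$ and $H'=\sum h_x'$ be Hamiltonians on large cubes from the sequences defining $\omega$ and $\omega'$. Put two copies of the spin at every site outside $\Lambda_n$. Let $H$ act on $\Lambda_n$ and the first copies, and $H'$ on $\Lambda_n$ and the second copies. Set
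\[
\widetilde H:=H+\sum_{B_x\cap\Lambda_n=\emptyset}h_x',\qquad\widetilde H':=H'+\sum_{B_x\cap\Lambda_n=\emptyset}h_x.
\]
This pair is of the kind described in Remark \ref{environment}. The added sums act on spins not seen by $H$ and $H'$, respectively. So the Gibbs states of $\widetilde H,\widetilde H'$ have the same restrictions to $\Lambda_n$ as those of $H,H'$. Restriction can only increase $P_\lambda$, and the lower bound of Remark \ref{environment} is uniform in the environment. It therefore passes to the weak$^*$ limit.
\end{proof}

The next example shows that the condition on $\norm{\Phi-\Psi}$ cannot be removed from Theorem \ref{main}. It is built on the model of Pettinari \cite{Pet}, which uses the branching mechanism of Bouch \cite{Bouch}.

\begin{ex}\label{example}
For $d=2$ there is a nearest-neighbour interaction $\Phi$ with the following property for all large $\beta=\beta'$. For $\Psi=-\Phi$, changing the boundary terms of $\sigma_n$ at one corner of $\Lambda_n$ increases $P_0(\rho_n,\sigma_n)$ by a factor at least $e^{cn^2}$, for all large $n$ of the form $2^k$. In particular, for suitable boundary terms the Chernoff exponent does not exist.
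\end{ex}

\begin{proof}
Let $n=2^k$ and $N:=n^2$, and place a qubit with basis $\uparrow,\downarrow$ at each site of $\Lambda_n$. Let $X_y$ flip the spin at $y$, and put
\[
K:=\sum_{(x,y)}|{\downarrow}\rangle\langle{\downarrow}|_x\,X_y,
\]
summed over ordered pairs of nearest neighbours. Let $\Uparrow$ and $\Downarrow$ be the two fully polarized vectors. Then $\norm K\le4N$ and $K{\Uparrow}=0$.

It is shown in \cite[Section 2.1]{Pet} that $\Lambda_n$ has a spanning tree which, starting from any root, can be grown edge by edge in at least $(N-1)!\,e^{-4N}$ different orders. The matrix entries of $K$ are non-negative, so
\[
\langle{\Downarrow},K^{N-1}X_0{\Uparrow}\rangle\ge(N-1)!\,e^{-4N}\ge(2\kappa N)^{N-1}
\]
with an absolute constant $\kappa>0$. If $p$ is the weight of $\{|E|>\kappa N\}$ in the spectral measure of $K$ for the vector $X_0{\Uparrow}$, it follows that
\[
(2\kappa N)^{2N-2}\le(\kappa N)^{2N-2}+(4N)^{2N-2}p.
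\]
Hence $K$ has a unit eigenvector with eigenvalue of modulus $E>\kappa N$ whose squared overlap with $X_0{\Uparrow}$ is at least $e^{-c_1N}$, for an absolute constant $c_1$. The parity of the number of down spins anticommutes with $K$ and has $X_0{\Uparrow}$ as an eigenvector. So there are such eigenvectors $f_+$ and $f_-$ for both eigenvalues $\pm E$.

Now take two layers, $H:=K\otimes1+1\otimes K$, and let $\Phi$ be the corresponding interaction. With $W:=X_0\otimes X_0$, let $\rho_n,\sigma_n,\tilde\sigma_n$ be the Gibbs states of $H$, $-H$ and $-WHW$. The last two differ only in boundary terms at the corner $0$. All three have the same partition function $\mathcal Z$. The upper bound in \eqref{oneshot} with $t=1/2$ gives
\[
P_0(\rho_n,\sigma_n)\le4^N/\mathcal Z.
\]
The vectors $f_-\otimes{\Uparrow}$ and $W({\Uparrow}\otimes f_+)$ are eigenvectors of $\rho_n$ and $\tilde\sigma_n$, respectively, both with eigenvalue $e^{\beta E}/\mathcal Z$. Their squared overlap is at least $e^{-2c_1N}$. The lower bound in \eqref{oneshot} gives
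\[
P_0(\rho_n,\tilde\sigma_n)\ge\tfrac12\,e^{(\beta\kappa-2c_1)N}/\mathcal Z.
\]
This proves the first claim when $\beta\kappa\ge2c_1+\log4+1$. Since $N^{-1}\log\mathcal Z$ converges, alternating between $\sigma_n$ and $\tilde\sigma_n$ proves the second.
\end{proof}

For $d>2$ one can stack independent copies of this example, as both estimates are multiplicative. The example depends only on $\beta\Phi$, so we may rescale $\Phi$ by a multiple of $1/\beta_0$. Consequently, for $d\ge2$ and large $\beta_0$, the best threshold in Theorem \ref{main} lies between $c\,\beta_0^{-2d-2}$ and $C\beta_0^{-1}$.

\section{Concluding remarks}

Periodic boundary conditions are covered as well, with $J$ replaced by $2^dJ$ and a correspondingly smaller threshold. The map $x_i\mapsto\min\{x_i,n-1-x_i\}$ folds the torus onto a cube, does not increase distances, and is at most $2^d$-to-one. It turns a Hamiltonian on the torus into a local Hamiltonian with larger spins, to which Section \ref{sec:fact} applies.

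We have not proved that the exponents of Theorem \ref{main} are attained for restrictions of global Gibbs states. This follows from Theorem \ref{main} whenever these restrictions are bounded above by $e^{o(n^d)}$ times the local Gibbs states, as they are on a chain or at high temperature \cite{Araki,AI,LRB}. By \cite{Pet,Wes} that bound fails in general, and one would need a single optimal test that is insensitive to the surroundings of the cube. We also leave open the exact order of the threshold $\delta_0$, and the strong converse exponent \cite{MO}. The latter involves negative powers of $\sigma_n$, to which Proposition \ref{insertion} does not apply.

\appendix

\section{Locality of the dynamics}\label{app}

We use the Lieb--Robinson bound \cite{LR,NaSi} in the following form. If $\tau$ is the dynamics of a local Hamiltonian, and $A$ and $B$ are supported in $B_x$ and $B_y$, then
\begin{equation}\label{LRbound}
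\norm{[\tau_u(A),B]}\le C\norm A\norm B\,e^{C|u|-|x-y|},\qquad u\in\R.
\end{equation}
The next lemma is a variant of the volume-tail bounds of \cite{MYLZ}. Its point is that the constant $C_0$ does not depend on $\ell$.

\begin{lemma}\label{real}
There are $c_0>0$, $\ell_0>2R$ and $C_0\ge1$, depending only on $d,R,J$, such that the dynamics of every local Hamiltonian satisfies
\[
|\tau_s(A)|_a\le|A|_{C_0a}\qquad\text{for }\ell\ge\ell_0,\quad|s|\le c_0\ell,\quad1\le a\le c_0\ell.
\]
The same holds for the anchored norms.
\end{lemma}

\begin{proof}
It suffices to consider an operator $V$ of norm one supported in a non-empty set $X$ of blocks. For a set $Y$ of blocks let $Y^+$ consist of the blocks within distance $1$ of $Y$. Put $H_b:=\sum_{x\in b\cap\Gamma}h_x$. For sets $Y$ of blocks that meet $\Gamma$ define
\[
H_Y:=\sum_{b\in Y}H_b,\qquad V^Y:=e^{isH_Y}Ve^{-isH_Y},\qquad V_Y:=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}V^{Y'}.
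\]
Then $\tau_s(V)=\sum_YV_Y$, and $V_Y$ is supported in $X\cup Y^+$. The operators $H_b$ and $H_{b'}$ commute if $\dist(b,b')\ge2$, and $H_b$ commutes with $V$ if $b\notin X^+$. Hence $V_Y=0$ unless every connected component of $Y$ meets $X^+$. For the remaining $Y$ the set $X\cup Y^+$ is connected whenever $X$ is, which will give the anchored statement.

We claim that
\begin{equation}\label{VY}
\norm{V_Y}\le2^{|Y|}\exp\big(-\tfrac12\,4^{-d}\ell\,|Y\setminus X^+|\big).
\end{equation}
Choose $Y_0\subset Y\setminus X^+$ with mutual distances at least $4$ and $|Y_0|\ge4^{-d}|Y\setminus X^+|$. It is enough to show that, for each fixed $Y_1\subset Y\setminus Y_0$,
\begin{equation}\label{mixed}
\Big\|\sum_{Y'\subset Y_0}(-1)^{|Y_0\setminus Y'|}V^{Y_1\cup Y'}\Big\|\le e^{-\ell|Y_0|/2}.
\end{equation}

For $b\in Y_0$ call the cube formed by $\{b\}^+$ the buffer of $b$. The buffers are disjoint from $X$, and no $B_x$ meets two of them. Let $W_b$ be the sum of those terms $h_x$ of $H_{Y_1}$ for which $B_x$ meets both the buffer of $b$ and its complement. Put
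\[
H^\circ_{Y'}:=H_{Y_1\cup Y'}-\sum_{b\in Y_0}W_b.
\]
This Hamiltonian does not couple any buffer to its complement, and its part inside the buffer of $b$ depends on $Y'$ only through whether $b\in Y'$. Therefore $V^\circ:=e^{isH^\circ_{Y'}}Ve^{-isH^\circ_{Y'}}$ does not depend on $Y'$, and
\[
e^{iuH^\circ_{Y'}}W_b\,e^{-iuH^\circ_{Y'}}=W_b(u)+\mathbf 1_{b\in Y'}\,D_b(u),
\]
where $W_b(u)$ is the evolution of $W_b$ under $H^\circ_\emptyset$, and $D_b(u)$ does not depend on $Y'$ either. The terms of $H_b$ and those of $W_b$ are centred at distance at least $\ell-R$ from each other. By Duhamel's formula and \eqref{LRbound},
\[
\norm{D_b(u)}\le\Big|\int_0^u\norm{[H_b,W_b(v)]}\,dv\Big|\le C\ell^{2d}|u|\,e^{C|u|-\ell}.
\]
If $c_0$ is small and $\ell_0$ is large, then $\kappa_b:=2\big|\int_0^s\norm{D_b(u)}du\big|$ satisfies $e^{\kappa_b}-1\le e^{-\ell/2}$.

In the interaction picture $V^{Y_1\cup Y'}=\mathcal U_s(V^\circ)$, where
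\[
\frac d{du}\mathcal U_u(A)=\mathcal U_u\Big(i\Big[\sum_{b\in Y_0}W_b(u)+\sum_{b\in Y'}D_b(u),\,A\Big]\Big),\qquad\mathcal U_0=\mathrm{id}.
\]
Expand $\mathcal U_s$ in a Dyson series in the $D_b$, around the isometric evolution generated by $\sum_bW_b(u)$. The alternating sum over $Y'$ retains exactly those terms in which every $b\in Y_0$ occurs at least once. Their norms add up to at most $\prod_{b\in Y_0}(e^{\kappa_b}-1)$. This proves \eqref{mixed}, and hence \eqref{VY}.

Choose $\lambda_0=\lambda_0(d)>0$ such that the sum of $e^{-\lambda_0|Y|}$ over all finite connected sets $Y$ containing a given block is at most $1$. The sum of $e^{-\lambda_0|Y|}$ over all $Y$ whose components meet $X^+$ is then at most $2^{|X^+|}$. Put $\lambda:=3^da+\log2+\lambda_0$. After decreasing $c_0$ and increasing $\ell_0$, we have $\lambda\le\frac124^{-d}\ell$. By \eqref{VY},
\[
\sum_Ye^{a|X\cup Y^+|}\norm{V_Y}\le e^{a|X|}\sum_Ye^{(\lambda-\lambda_0)|Y|-\lambda(|Y|-|X^+|)}\le e^{a|X|}\big(2e^\lambda\big)^{3^d|X|}.
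\]
Since $a\ge1$, this is at most $e^{C_0a|X|}$.
\end{proof}

The second estimate is of a standard type; compare \cite[Section 6.2.1]{BR2} and \cite{ADHH}. The generator need not be self-adjoint.

\begin{lemma}\label{dyson}
Let $a\ge0$, and let $G(u)$, $0\le u\le u_1$, be piecewise continuous. Suppose that for each $u$ we can write $G(u)=\sum_YG_Y+\widehat G$, with $G_Y$ supported in $Y$,
\[
\sum_{Y\ni b}e^{(a+1)|Y|}\norm{G_Y}\le g\quad\text{for every block }b,\qquad|\widehat G|_{a+1}\le\hat g,
\]
and that $2gu_1\le1$. Then the solution of $A'(u)=[G(u),A(u)]$ satisfies
\[
|A(u_1)|_a\le e^{2\hat gu_1}\,|A(0)|_{a+2gu_1}.
\]
If $\widehat G=0$ and all the sets $Y$ are connected, the same holds for the anchored norms.
\end{lemma}

\begin{proof}
Let $\mathcal D_j^u$ be the Dyson series for the evolution from time $u$ to time $u_1$, truncated at order $j$. Thus
\[
\mathcal D_0^u=\mathrm{id},\qquad\mathcal D^u_{j+1}(V)=V+\int_u^{u_1}\mathcal D_j^v\big([G(v),V]\big)\,dv.
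\]
We show by induction on $j$ that for $V$ of norm one supported in $X$,
\[
|\mathcal D_j^u(V)|_a\le e^{a|X|}\,e^{2(g|X|+\hat g)(u_1-u)}.
\]
This is clear for $j=0$. The commutator $[G_Y,V]$ vanishes unless $Y$ meets $X$. It is supported in $X\cup Y$ and has norm at most $2\norm{G_Y}$. We treat the terms of a decomposition of $\widehat G$ in the same way, without using any restriction on their position. Since $a+2gu_1\le a+1$, the induction hypothesis bounds the integrand by
\[
2(g|X|+\hat g)\,e^{a|X|}\,e^{2(g|X|+\hat g)(u_1-v)}.
\]
Integration gives the claim for $j+1$, and the lemma follows as $j\to\infty$. In the anchored case all the sets $X\cup Y$ that occur are connected and contain the anchor.
\end{proof}

\begin{cor}\label{imag}
For every $a_1\ge0$ there is $c_1>0$, depending only on $a_1,d,R,J$, such that the following holds for $|u|\le c_1\ell^{-d}$ and $0\le a\le a_1$. For every local Hamiltonian $H$,
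\[
\big|e^{uH}Ae^{-uH}\big|_a\le|A|_{a+1},
\]
and the same is true for the anchored norms. If the local Hamiltonians $H$ and $H_0$ differ in at most $\nu$ terms, then $|e^{uH}e^{-uH_0}|_a\le e^\nu$.
\end{cor}

\begin{proof}
A block meets at most $(2\ell)^d$ of the sets $B_x$. The first statement therefore follows from Lemma \ref{dyson} with $G=\pm H$ and $g=J(2\ell)^de^{2^d(a_1+1)}$. For the second, $E(u):=e^{uH}e^{-uH_0}$ satisfies
\[
E'(u)=E(u)\,e^{uH_0}(H-H_0)e^{-uH_0}.
\]
By the first statement the factor following $E(u)$ has norm $|\cdot|_a$ at most $2J\nu\,e^{2^d(a_1+1)}$. Submultiplicativity and Gr\"onwall's inequality give the claim if $c_1$ is small enough.
\end{proof}

\end{document}
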